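Claude

*Autonomous unpublished manuscript*

Classification: PHYSICAL SCIENCES, Physics

# Critical exponents from the cluster coefficients without an asymptotic ansatz: Application to hard hexagons and hard spheres

**Abstract**: The critical exponents at the two ends of a fluid branch have been expressed through the tridiagonal matrix R of the Mayer cluster integrals, heuristically and for special asymptotic forms of its elements. We prove a formula that holds for every real R. It gives each exponent, including its sign, as the limit of a ratio of two traces, and it yields a necessary and sufficient condition for the exponent to exist. For general oscillating corrections we obtain $\sigma^2=1/4-m-v$, where $m$ and $v$ are the mean and variance of one explicit sequence. For monotone elements, the empirical $1/n^2$ law follows from the existence of the two exponents. We prove that R is real for hard hexagons. For hard spheres, we show that the matrix elements from which $\sigma'=0.0877$ was inferred are also compatible with $\sigma'=0$, the case that produces a pole in the pressure.

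**PACS**: 05.70.Jk, 64.60.Fr, 05.20.Jj

Hard particles order for reasons of entropy alone, and it is an old question how much of this ordering is encoded in the low-density expansion of the fluid. The Mayer series cannot answer it directly. Its convergence is limited by a non-physical singularity at a negative activity $-z_0$, with a universal exponent $\sigma$ [1,2]. The physical end of the fluid branch, with activity $z_t$ and exponent $\sigma'$, typically lies far outside the circle of convergence.

Both points become accessible when the density is written through a symmetric tridiagonal matrix [3],

$$\rho(z)=\sum_{n\ge1}nb_nz^n=z\,[(I+zR)^{-1}]_{11},\qquad R_{nn}=B_n,\quad R_{n,n+1}=A_n. \tag{1}$$

Eisenberg and Baram [4] observed in many models that

$$A_n\simeq A+a/n^2,\qquad B_n\simeq B+b/n^2. \tag{2}$$

A continuum approximation led them to $\sigma^2=\frac14-(2a+b)/A$ and $\sigma'^2=\frac14-(2a-b)/A$. Rotman and Eisenberg [5] then found that terms $\cos(\omega n)/n$ dominate in several models, including hard hexagons, and extended the formula to one such term by a decimation argument. Both treatments require the form of the corrections to be guessed. Both also rely on R being real, which for hard hexagons was supported by a calculation of its first 550 rows [5].

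Related mathematical work connects power laws of a spectral measure with the mass distribution of a Krein string [6,7], and with the scaling limit of the Christoffel–Darboux kernel [8]. We use the string representation, estimates by the trace of the kind introduced by Kotani [7], and one theorem of Eichinger, Lukić and Woracek [8].

In this work we remove the assumption on the form of the corrections. Throughout, R is infinite, bounded and real, with $A_n>0$. Reality is a hypothesis. It holds for dimers by the Heilmann–Lieb theorem [9], and we prove it below for hard hexagons.

The spectrum of R has endpoints $-1/z_t$ and $1/z_0$. To treat them together, set

$$H=z_0^{-1}-R,\quad s=-z^{-1}-z_0^{-1},\qquad\text{or}\qquad H=R+z_t^{-1},\quad s=z^{-1}-z_t^{-1}.$$

In either case the spectrum of H starts at zero, and for $s>0$

$$|\rho|=G(s)=[(H+s)^{-1}]_{11}=\int\frac{d\mu(x)}{x+s},\qquad N(s):=\mu([0,s]),$$

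where $\mu$ is a probability measure. When one singular point is considered, $\sigma$ denotes its exponent, whichever point it is.

A positive function is regularly varying (RV) with index $\kappa$ if $f(ct)/f(t)\to c^\kappa$ for all $c>0$. This allows logarithmic factors. We say that the singular point *has exponent* $\sigma>-1$ if $|G^{(k)}(s)|$ is RV with index $\sigma-k$ as $s\to0$, for an integer $k>\sigma$. By Karamata's Tauberian theorem [10], this is equivalent to N being RV with index $\kappa=\sigma+1$, and then

$$|G^{(k)}(s)|\sim\Gamma(\sigma+2)\,\Gamma(k-\sigma)\,s^{-k-1}N(s). \tag{3}$$

The recipe has three steps: (i) construct R and H from the cluster integrals; (ii) take the upper-left $n\times n$ block $H_n$; (iii) compute

$$T_n=\operatorname{Tr}H_n^{-1},\qquad U_n=\operatorname{Tr}H_n^{-2},\qquad u_n=\frac{\det H_{n-1}}{A_1\cdots A_{n-1}},\qquad M_n=\sum_{j\le n}u_j^2,$$

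with $u_1=1$ and $T_0=0$.

**Result I.** *The singular point has exponent $\sigma>-1$ if and only if $T_{n+1}/T_n\to1$ and*

$$\sigma=\lim_{n\to\infty}\frac{T_n^2}{U_n}-2. \tag{4}$$

*The amplitude, including any logarithmic factor, is then given for $k>\sigma$ by*

$$|G^{(k)}(1/T_n)|\sim\frac{(\sigma+1)^{\sigma}\,\Gamma(k-\sigma)}{\Gamma(\sigma+1)}\;\frac{T_n^{k+1}}{M_n}. \tag{5}$$

The value $\sigma+2$ of the ratio is what Rayleigh's sums over Bessel zeros [11] suggest. The main point is the converse: convergence of this one ratio, with $T_{n+1}/T_n\to1$, forces the power law. When there is no power law, upper and lower exponents can still be computed.

**Result II.** *For every real R,*

$$\liminf_{s\to0}\frac{\ln N(s)}{\ln s}=\liminf_{n\to\infty}\frac{\ln M_n}{\ln T_n},\qquad \limsup_{s\to0}\frac{\ln N(s)}{\ln s}=\limsup_{n\to\infty}\frac{\ln M_{n+1}}{\ln T_n}.$$

Suppose next that $A_n\to A>0$ and $B_n\to B$. By Weyl's theorem, an endpoint of the spectrum is either an isolated eigenvalue, which is a pole of $\rho$, or the band edge $B\pm2A$. We call the latter situation the *convergent case*. There the condition $T_{n+1}/T_n\to1$ holds automatically. Define

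$$q_n=\frac{A_{n-1}+A_n-2A\pm(B_n-B)}{A},\qquad X_n=n\sum_{j>n}q_j,$$

with the upper sign at $-z_0$ and the lower sign at $z_t$.

**Result III.** *In the convergent case, assume that $\sum q_j$ converges, that $n^{-1}\sum_{j\le n}X_j^2$ is bounded, and that the mean $m=\lim n^{-1}\sum_{j\le n}X_j$ exists. If the singular point has an exponent, then the variance $v=\lim n^{-1}\sum_{j\le n}(X_j-m)^2$ exists and*

$$\sigma=\pm\sqrt{\tfrac14-m-v}. \tag{6}$$

*Conversely, if $v$ exists, then $m+v\le\frac14$ and $u_n$ is RV with index $\sigma+\frac12$ for one of the two values (6). This value is the exponent whenever it exceeds $-1$. For $\sigma\ne0$, the minus sign applies exactly when the density diverges.*

**Result IV.** *Let $A_n$ and $B_n$ be eventually monotone, with $A>0$, and let both singular points have exponents. Then the $1/n^2$ law necessarily holds:*

$$n^2(A_n-A)\to\frac A8\,(1-2\sigma^2-2\sigma'^2),\qquad n^2(B_n-B)\to\frac A2\,(\sigma'^2-\sigma^2). \tag{7}$$

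**Result V.** *For hard hexagons R is real to all orders, $A_n\to5\sqrt5/4$ and $B_n\to11/2$. The ratio $T_n^2/U_n$ tends to $11/6$ at $-z_0$ and to $8/3$ at the ordering transition.*

We first set up an exact representation of the density and prove Results II and I. We then treat the convergent case, and finish with hard hexagons and hard spheres. Standard facts on regular variation (Karamata's theorem and its converse, Potter's bounds and the monotone density theorem) are taken from [10].

Changing the signs of alternate basis vectors if necessary, we take the off-diagonal elements of H to be $-A_n$. The lowest eigenvalue of $H_n$ decreases strictly to zero. Hence $H_n>0$, $u_n>0$ and $T_n\to\infty$.

Let $\phi_n(s)=\det(I+sH_n^{-1})$, with $\phi_0=1$. By the recursion for tridiagonal determinants, $\psi_n=u_n\phi_{n-1}(s)$ solves $(H+s)\psi=0$. In particular $Hu=0$, and the polynomials $u_n\phi_{n-1}(-x)$ are orthonormal for $\mu$. Put $\ell_n=1/(A_nu_nu_{n+1})$. Summing the Wronskian identity for $u$ and $\psi$ gives

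$$\phi_n-\phi_{n-1}=s\,\ell_n\sum_{j\le n}u_j^2\phi_{j-1},\qquad \Delta T_n:=T_n-T_{n-1}=\ell_nM_n, \tag{8}$$

where the second relation is the term linear in $s$. Successive approximants $[(H_n+s)^{-1}]_{11}$ differ by $\ell_n/(\phi_{n-1}\phi_n)$, so

$$G(s)=\sum_{n\ge1}\frac{\ell_n}{\phi_{n-1}\phi_n},\qquad G(0+)=\sum_{n\ge1}\ell_n. \tag{9}$$

We now use the trace in place of $n$ as the independent variable. Set $M(t)=M_n$ for $T_{n-1}\le t<T_n$, and $M(t)=0$ for $t<0$. Let $\phi(t,s)$ interpolate linearly between the values $\phi(T_n,s)=\phi_n(s)$. Equations (8) and (9) become, exactly,

$$\partial_t\phi=\frac{s}{M(t)}\int_{[0,t]}\phi\,dM,\qquad G(s)=\int_0^\infty\frac{dt}{M(t)\,\phi(t,s)^2}. \tag{10}$$

For $T_{n-1}<t\le T_n$, the polynomial $\phi(t,s)$ is proportional to $\det(H_n+s)+c\det(H_{n-1}+s)$ with $c\ge0$. This is the determinant obtained by adding $c$ to the last diagonal element. Therefore

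$$\phi(t,s)=\prod_j(1+sy_j)=\sum_je_j(t)s^j,\qquad y_j>0,\qquad e_1=\sum_jy_j=t,\qquad 0\le e_j\le t^j/j!.$$

Let $\tilde y_j=y_j/(1+sy_j)$ and $Y=\sum_j\tilde y_j$, so that $t/(1+st)\le Y\le t$. Then

$$\frac{\phi(t,s)^2}{\phi(t,s-\eta)^2}=\exp\Big(2\sum_{i\ge1}\frac{\eta^i}{i}\sum_j\tilde y_j^{\,i}\Big).$$

The Taylor coefficients in $\eta$ lie between those of $e^{2\eta Y}$ and $(1-\eta Y)^{-2}$. Hence

$$\Big(\frac{2t}{1+st}\Big)^ke^{-2st}\le(-\partial_s)^k\phi^{-2}\le(k+1)!\,t^k\phi^{-2}. \tag{11}$$

Positivity of these coefficients also justifies differentiating the integral for G in (10).

To prove Result II, consider the kernel polynomial $K_n(x)=\sum_{j\le n}u_j^2\phi_{j-1}(-x)$. Orthonormality gives $\int K_n^2\,d\mu=M_n$. If $T_{n-1}\le t<T_n$ and $0\le x\le1/(2t)$, then $\phi_{j-1}(-x)\ge1-xT_{j-1}\ge\frac12$ for all $j\le n$. Thus $K_n\ge M_n/2$ on this interval, and

$$N\big(1/(2t)\big)\le4/M(t).$$

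For the opposite bound, differentiate (10) $k$ times, keep only $t\le1/s$ and use (11). For $s,\epsilon\in(0,1)$ this gives

$$\frac{e^{-2}}{(k+1)!\,M(1/s)}\le\int\frac{d\mu(x)}{(1+x/s)^{k+1}}\le N(s^{1-\epsilon})+s^{\epsilon k}.$$

Take logarithms and let $s\to0$, then $k\to\infty$, then $\epsilon\to0$. The two bounds show that $\ln N(s)/\ln s$ and $\ln M(t)/\ln t$ have the same upper and lower limits. Since M is a step function, this is Result II.

We prove Result I by showing that each side of the equivalence holds exactly when $M(t)$ is RV with index $\kappa=\sigma+1$.

Consider first the traces. The function $U(t)=t^2-2e_2(t)$ satisfies $U(T_n)=U_n$. By (10),

$$e_2'(t)=\frac1{M(t)}\int_{[0,t]}x\,dM(x)=t-g(t),\qquad g(t)=\frac1{M(t)}\int_0^tM(x)\,dx,\qquad U'=2g. \tag{12}$$

Assume (4) and $T_{n+1}/T_n\to1$. Since U is increasing, $U(t)\sim t^2/(\kappa+1)$, and so $e_2(t)\sim\kappa t^2/[2(\kappa+1)]$. Now $e_2'(t)$ is the center of mass of $dM$ on $[0,t]$. It is nondecreasing whatever the matrix, because mass is only added at the right end. The monotone density theorem therefore allows us to differentiate the asymptotic relation, which gives $g(t)\sim t/(\kappa+1)$. By the converse of Karamata's theorem, M is RV with index $\kappa$.

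Conversely, let M be RV with index $\kappa>0$. Then $g\sim t/(\kappa+1)$, and (12) gives (4). Also $T_n/T_{n-1}\to1$, since M is constant on $[T_{n-1},T_n)$.

Next we show that such an M produces the exponent. By (10), $e_{j+1}'=M^{-1}\int_{[0,t]}e_j\,dM$. Induction gives $e_j(t)\sim c_jt^j$, with $c_0=1$ and $c_{j+1}=\kappa c_j/[(j+1)(\kappa+j)]$. Since $e_j\le t^j/j!$, the function $\phi(x/s,s\zeta)$ tends to $\sum_jc_j(x\zeta)^j$ as $s\to0$, locally uniformly in complex $\zeta$. For $k>\sigma$,

$$s^{k+1}M(1/s)\,|G^{(k)}(s)|=\int_0^\infty\frac{M(1/s)}{M(x/s)}\Big[(-\partial_\zeta)^k\phi(x/s,s\zeta)^{-2}\Big]_{\zeta=1}dx.$$

For $x\le1$, Potter's bound, $M\ge1$ and (11) bound the integrand by $Cx^{k-\kappa-\epsilon}$. This is integrable for $\epsilon<k-\sigma$. For $x\ge1$ and small $s$ we have $\phi\ge s^{k+1}e_{k+1}(x/s)\ge c\,x^{k+1}$, so the integrand is at most $Cx^{-k-2}$. By dominated convergence the integral has a finite limit, which is positive by (11). Thus $|G^{(k)}|$ is RV with index $\sigma-k$.

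For the remaining implication we use the hard-edge case of Theorem 1.6 of [8], which in our notation reads as follows. Let N be RV with index $\kappa>0$, and let $\chi$ be an asymptotic inverse of $r\mapsto1/N(1/r)$. Then $M_{n+1}/M_n\to1$ and, locally uniformly in complex $x$,

$$M_n^{-1}K_n\big(x/\chi(M_n)\big)\to{}_0F_1(\kappa+1;-cx),\qquad c=\Gamma(\kappa+1)^{2/\kappa}.$$

Differentiating at $x=0$ gives

$$\int_0^{M_n}M^{\leftarrow}(y)\,dy=\sum_{j\le n}u_j^2T_{j-1}\sim\frac{c}{\kappa+1}\,M_n\,\chi(M_n),$$

where $M^{\leftarrow}$ is the generalized inverse of M. Since $M_{n+1}/M_n\to1$, this extends to a continuous upper limit. The monotone density theorem yields $M^{\leftarrow}\sim c\chi/\kappa$, that is,

$$M(t)\,N(1/t)\to\kappa^\kappa/\Gamma(\kappa+1)^2.$$

Hence M is RV with index $\kappa$. Combining the last limit with (3) gives (5), and completes the proof of Result I.

We turn to the convergent case, where $H_{nn}\to2A$. The positive numbers $d_n=A_nu_{n+1}/u_n$ obey

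$$d_{n+1}=H_{n+1,n+1}-A_n^2/d_n. \tag{13}$$

They are therefore bounded above and away from zero. Their upper and lower limits both solve $d=2A-A^2/d$, so $d_n\to A$ and $u_{n+1}/u_n\to1$. By (8),

$$\Delta M_n=u_n^2,\qquad\Delta T_n\sim M_n/(Au_n^2). \tag{14}$$

If the ratio of successive terms of a positive sequence tends to one, the same holds for its partial sums. Thus $M_{n+1}/M_n\to1$ and then $T_{n+1}/T_n\to1$, as claimed above.

Results III and IV rest on the following lemma. Call $u$ *slowly oscillating* if $u_{n'}/u_n\to1$ whenever $n\to\infty$ and $n'/n\to1$.

**Lemma.** *In the convergent case, if $u_n$ is RV with index $\sigma+\frac12>-\frac12$, the exponent is $\sigma$. The converse holds if $u$ is eventually monotone or slowly oscillating.*

For the first statement, (14) gives $M_n\sim nu_n^2/(2\kappa)$ and $T_n\sim n^2/(4A\kappa)$. So $M(t)$ is RV with index $\kappa$.

For the converse, let $M(t)$ be RV with index $\kappa$, and set

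$$\theta_n=\frac{Au_n^4T_n}{\kappa M_n^2}\sim\frac{\Delta M_n/M_n}{\kappa\,\Delta T_n/T_n}.$$

It suffices to prove $\theta_n\to1$. Indeed, (14) then gives $\Delta T_n\sim\sqrt{T_n/(A\kappa)}$, so that $T_n\sim n^2/(4A\kappa)$. Hence $M_n$ is RV with index $2\kappa$, and $u_n^2\sim2\kappa M_n/n$.

Take a block of indices across which T grows by a factor $1+\epsilon+o(1)$. Across it M grows by a factor $(1+\epsilon)^\kappa+o(1)$. The average of $\theta$ over the block, with weights $\Delta T/T$, therefore tends to one, while $T/M^2$ varies by a factor $1+O(\epsilon)$. If $u$ is monotone, the blocks just before and just after $n$ bound $\theta_n$ on both sides, and $\theta_n\to1$.

If $u$ is slowly oscillating, so are M and $\Delta T$. Put $\xi_n=n\Delta M_n/M_n$ and $\eta_n=n\Delta T_n/T_n$, so that $\xi_n\eta_n\sim n^2/(AT_n)$. Consider a subsequence on which $\max(\xi_n,\eta_n)$ is bounded away from zero. The block starting at $n$ then has length $O(\epsilon n)$, so $u$ is nearly constant on it, and $\theta_n\to1$ along the subsequence. It remains to bound $n^2/T_n$ from below for large $n$. If $\eta_n\ge1$, then $\theta_n$ is close to one and $n^2/T_n\ge A\kappa/2$. If $\eta_n<1$, then $n^2/T_n>(n-1)^2/T_{n-1}$. Induction gives the lower bound and proves the lemma.

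We prove Result III with a Riccati substitution. This is the classical tool when $X_n$ converges [12], and the square of the summed potential is known to control bound states for oscillating perturbations [13]. With $w_n=(d_n-A_n)/A\to0$, equation (13) reads

$$w_{n-1}-w_n=q_n+\frac{A}{d_{n-1}}\,w_{n-1}^2. \tag{15}$$

Summation gives

$$w_n=Q_n+h_n,\qquad Q_n=\frac{X_n}{n},\qquad h_n=\sum_{j\ge n}\frac A{d_j}\,w_j^2. \tag{16}$$

The mean-square bound on X implies $\sum_{j\ge n}Q_j^2\le C/n$. Put $f_n=h_n+\sum_{j\ge n}Q_j^2$. Since $w_n^2\ge h_n^2/2-Q_n^2$, we have $f_n-f_{n+1}\ge h_n^2/4$ for large $n$. So either $f_{n+1}\le f_n\le2C/n$, or $h_n\ge f_n/2$ and $1/f_{n+1}\ge1/f_n+1/16$. By induction,

$$h_n=O(1/n). \tag{17}$$

The Cauchy–Schwarz inequality now gives $\sum_{n\le j<n'}|w_j|=O\big(\sqrt{n'/n-1}\big)$. Since $u_{j+1}/u_j=1+Aw_j/A_j$, the sequence $u$ is slowly oscillating.

Define the bounded sequence $\gamma_n=m+nh_n$, so that $nw_n=\gamma_n+(X_n-m)$. Uniformly for bounded $x>1$, with integer parts understood,

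$$\ln\frac{u_{xn}}{u_n}=\sum_{n\le j<xn}w_j+o(1)=\sum_{n\le j<xn}\frac{\gamma_j}{j}+o(1), \tag{18}$$

$$n(h_n-h_{xn})=n\sum_{n\le j<xn}\frac{\gamma_j^2+(X_j-m)^2}{j^2}+o(1). \tag{19}$$

The terms linear in $X_j-m$ drop out on summing by parts. This is because the partial sums of $X_j-m$ are $o(n)$, and $\gamma_j$ has uniformly bounded variation on $[n,xn]$. As $h_n$ is monotone, (18) shows that $u$ is RV with index $\gamma$ if and only if $\gamma_n\to\gamma$.

If the exponent exists, the lemma gives $\gamma_n\to\gamma=\sigma+\frac12$. By (19), for every $x>1$,

$$n\sum_{n\le j<xn}\frac{(X_j-m)^2}{j^2}\to(\gamma-\gamma^2-m)\Big(1-\frac1x\Big).$$

Summing over geometric blocks with $x$ close to one shows that $v$ exists and equals $\gamma-\gamma^2-m=\frac14-\sigma^2-m$. This is (6).

Conversely, suppose that $v$ exists. By (19), any sequence of the functions $\tau\mapsto\gamma_{ne^\tau}$ with $n\to\infty$ has a locally uniformly convergent subsequence. Each limit is a solution of

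$$d\gamma/d\tau=\gamma-\gamma^2-m-v$$

that is bounded on the whole line. Such solutions exist only if the roots $\gamma_\pm=\frac12\pm\sqrt{\frac14-m-v}$ are real. They are then the two constants and the solutions increasing from $\gamma_-$ to $\gamma_+$.

If $\gamma_n$ does not tend to $\gamma_-$, choose $c\in(\gamma_-,\gamma_+)$ with $\gamma_n\ge c$ infinitely often. No limit solution satisfies $\gamma(0)\ge c\ge\gamma(\ln2)$. So for large $n$, $\gamma_n\ge c$ implies $\gamma_{2n}\ge c$. Every limit solution is then at least $c$ somewhere in each closed interval of length $\ln2$, and must be the constant $\gamma_+$. Thus $\gamma_n$ converges to one of the two roots, and the lemma gives the exponent. The sign rule follows from (9), since $\ell_n$ is RV with index $-1-2\sigma$. This proves Result III.

For the form (2), $X_n\to(2a\pm b)/A$ and $v=0$, which proves the formulas of [4]. Following [5], add $b'\cos(\omega n)/n$ to $B_n$ and $a'\cos[\omega(n+\frac12)]/(n+\frac12)$ to $A_n$. Then

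$$X_n=\frac{2a\pm b}{A}-\frac{D\sin[\omega(n+\frac12)]}{2\sin(\omega/2)}+o(1),\qquad D=\frac{2a'\cos(\omega/2)\pm b'}{A}.$$

For $0<\omega<\pi$ we get $v=D^2/[4(1-\cos\omega)]$, which proves the formula of [5]. At $\omega=\pi$ the variance is twice this expression, so that formula must be corrected there. For several distinct frequencies the variances add. Equation (6) itself requires no periodicity.

We now prove Result IV. A point with an exponent is not an isolated eigenvalue, so both points are in the convergent case. At one of them, $A_n-A$ and $\pm(B_n-B)$ eventually have the same sign. There $q_n$ is eventually monotone and of one sign, and $|A_n-A|+|B_n-B|\le A|q_n|$.

The sequence $J_n=A_n(u_{n+1}-u_n)$ obeys $J_n-J_{n-1}=-Aq_nu_n$. So J is eventually monotone, and hence so is $u$. By the lemma, $u$ is RV with index $\gamma$, equal to the exponent plus $\frac12$. The monotone density theorem, applied to J, gives $nw_n=nJ_n/(Au_n)\to\gamma$. By (15), $\sum q_j$ converges and $X_n\to\gamma-\gamma^2$. Since $q_n$ is monotone it is $O(n^{-2})$, and so are $A_n-A$ and $B_n-B$.

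At the other point $X_n$ is therefore bounded. Estimate (17), which did not use the existence of the mean, gives $w_n=O(1/n)$. So $u$ is slowly oscillating there, and by the lemma it is RV with the corresponding index $\gamma$. Hence $\sum_{n\le j<xn}w_j\to\gamma\ln x$. Equation (15) gives $w_n-w_{n-1}=O(n^{-2})$, so letting $x\to1$ yields $nw_n\to\gamma$. Again $X_n\to\gamma-\gamma^2$.

Thus $X_n$ tends to $\frac14-\sigma^2$ at $-z_0$ and to $\frac14-\sigma'^2$ at $z_t$. The sum and the difference give the limits of $n\sum_{j>n}(A_j-A)$ and $n\sum_{j>n}(B_j-B)$. The monotone density theorem turns these into (7).

As a first application we prove Result V, starting from Baxter's solution of the hard-hexagon model [14]. Here $z_t=1/z_0=(11+5\sqrt5)/2$, and the critical density is $\rho_c=(5-\sqrt5)/10$. We use three known properties of the low-density branch [2,14,15].

(i) It is analytic in the plane cut along $z\le-z_0$ and $z\ge z_t$. Indeed, $\rho$ is holomorphic in Baxter's elliptic nome, and the activity is a modular function of level five, ramified only over $0$, $\infty$, $-z_0$ and $z_t$.

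(ii) Its exponents are $\sigma=-1/6$ and $\sigma'=2/3$.

(iii) It satisfies Joyce's equation, a quartic in $z$ that is reproduced as Eq. (20) of [5].

With $y=\rho(1-\rho)$ and $W=\rho^5z+(1-\rho)^5/z$, the quartic divided by $-z^2$ is

$$yW^2+PW-y^2S=0, \tag{20}$$

$$P=(2\rho-1)(1-11y+33y^2-11y^3),\qquad S=121y^4+25y^3-50y^2+13y-1.$$

Using $(2\rho-1)^2=1-4y$, expansion verifies the identities

$$P^2+4y^3S=(1-y)(1-5y)^5, \tag{21}$$

$$(S-4y^4)^2-4yP^2=(1-5y)^4\big[(1-5y-y^2)^2+24y^4\big]. \tag{22}$$

Let $\rho\ne0,1$ be real, so that $y\le\frac14$ and $y\neq0$. A multiple root $z$ can arise in two ways. The two roots W of (20) may coincide, in which case (21) vanishes. Or one of them may satisfy $W^2=4y^5$, in which case (22) vanishes. Both require $y=1/5$, that is, $\rho=\rho_c$ or $\rho=1-\rho_c$. At these values all four roots equal $z_t$ and $-z_0$, respectively. At $\rho=0$ and $\rho=1$, the only finite root is $z=0$.

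The points $0,\rho_c,1-\rho_c,1$ divide the real $\rho$ axis into five intervals. On each the roots are simple, so the number of real roots is constant. As $\rho\to0$, the coefficients of $1,z,\dots,z^4$ have orders $\rho,1,\rho^2,\rho^5,\rho^{11}$. The roots then have orders $\rho,\rho^{-2},\rho^{-3},\rho^{-6}$. Their moduli are distinct, so all four are real. The symmetry $(\rho,z)\to(1-\rho,-1/z)$ of (20) gives the same conclusion near $\rho=1$. Non-real roots can therefore occur only for $\rho_c<\rho<1-\rho_c$.

Suppose that the low-density branch takes a real value $r_1$ at a point $z_1$ of the upper half-plane. Then $r_1$ lies in this middle interval. The simple root $z_1$ continues to an analytic root $Z(r)$ on the whole interval. It cannot reach the real axis, where it would collide with its conjugate. Simplicity gives $Z(\rho(z))=z$ near $z_1$. So $\rho(Z(r))=r$ near $r_1$, and by analyticity on the whole interval. As $r\to1-\rho_c$, however, $Z(r)\to-z_0$, where $\rho$ diverges. This is a contradiction.

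Since $\rho\simeq z$ near the origin, it follows that $\operatorname{Im}\rho>0$ in the upper half-plane. The Nevanlinna representation then gives

$$\rho(z)=\int\frac{z\,d\nu(\lambda)}{1+z\lambda},$$

with $\nu$ a probability measure on $[-1/z_t,1/z_0]$. On each cut the boundary value of $\operatorname{Im}\rho$ is real-analytic. It does not vanish identically, because the exponents are not integers. So $\nu$ has a positive density almost everywhere on the interval. The matrix R is the Jacobi matrix of $\nu$, and is therefore real.

Rakhmanov's theorem [16] states that for such a measure $B_n$ tends to the midpoint of the interval and $A_n$ to a quarter of its length. These are $11/2$ and $5\sqrt5/4$. Result I gives the two trace limits, which completes the proof of Result V.

As a second application we consider hard spheres, assuming as in [4] that R is real. In [4] the coefficient $b$ appeared negligible, which led to $\sigma'=\sigma=0.0877(25)$. We ask instead what $\sigma'$ must be if the branch ends by jamming, with the free-volume law $p\propto1/(\rho_t-\rho)$ [17].

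Let the branch end at a finite density $\rho_t$, with exponent $\sigma'$. Finiteness requires $\sigma'\ge0$. The pressure $p=\int_0^z\rho\,dz/z$, in units of $k_BT$, diverges only if $z_t=\infty$, and then $p\sim\rho_t\ln z$. If $\sigma'>0$, then for small $\epsilon>0$ and $s=1/z$,

$$\rho_t-\rho=\int\frac{s\,d\mu(x)}{x(x+s)}\le s^\epsilon\int x^{-1-\epsilon}d\mu(x)=O(z^{-\epsilon}).$$

The pressure then diverges at most logarithmically in $\rho_t-\rho$, as noted in [4]. Any power-law divergence therefore forces $\sigma'=0$.

The marginal case of (2) does produce the free-volume law. Assume $z_t=\infty$, $\rho_t<\infty$, and (2) with remainders $O(n^{-3})$, where $B=2A$ and $2a-b=A/4$. By Result III, $u_n=\sqrt n\,F_n$ with F slowly varying. Applying H to the sequence $\sqrt n$ gives $O(n^{-5/2})$. The Wronskian $A_n\sqrt{n(n+1)}\,(F_{n+1}-F_n)$ thus has increments $O(F_n/n^2)$, and equals $A\alpha+O(n^{-1/2})$ for some constant $\alpha$.

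If $\alpha=0$, then F is bounded and (9) gives $\rho_t=\infty$, contrary to assumption. Hence $F_n\sim\alpha\ln n$, $M_n\sim\frac12\alpha^2n^2\ln^2n$ and $T_n\sim n^2/(4A)$. Equation (5) with $k=1$ yields

$$z\frac{d\rho}{dz}\sim\frac{2}{A\alpha^2\ln^2z},\qquad\text{and so}\qquad p\sim\frac{2\rho_t}{A\alpha^2(\rho_t-\rho)}. \tag{23}$$

This case is hard to distinguish from $b=0$. By (6), $\sigma'=0$ corresponds to $b=-A\sigma^2/2$, which is only about $-0.01$ because $\sigma$ is small in three dimensions. For example, take

$$\begin{aligned}A_n&=2.74556+0.3379/n^2-0.12155/n^3+0.0937/n^4,\\ B_n&=5.49112-0.01059/n^2-0.03742/n^3-0.05411/n^4.\end{aligned} \tag{24}$$

These expressions satisfy $B=2A$ and $2a-b=A/4$ exactly. The values of A and of $(2a+b)/A=0.2423$ agree with those of [4] within the errors quoted there. The last two coefficients in each line were fixed by the elements with $n=2,3$. The four elements with $n=4,5$ are then reproduced within their error bars (Table 1).

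These data therefore do not single out $\sigma'=0.0877$, and the estimate $\rho_t=0.751(5)$ rests on the same choice of extrapolation. Equation (24) shows compatibility only. It does not prove that hard spheres are marginal, and the reality of R for hard spheres remains open.

In conclusion, whenever the matrix of cluster integrals is real, two traces of its truncations decide whether a critical exponent exists and give its signed value. The earlier formulas are special cases of the mean–variance formula (6). For monotone elements the $1/n^2$ law is a consequence of power-law criticality. For hard hexagons, which have a true ordering transition, reality and convergence of the matrix follow from the exact solution, so the trace formula applies with no further assumption.

## REFERENCES

1. S.-N. Lai and M. E. Fisher, J. Chem. Phys. **103**, 8144 (1995).
2. A. Baram and M. Luban, Phys. Rev. A **36**, 760 (1987).
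3. A. Baram and J. S. Rowlinson, J. Phys. A **23**, L399 (1990).
4. E. Eisenberg and A. Baram, Proc. Natl. Acad. Sci. USA **104**, 5755 (2007); arXiv:cond-mat/0603520.
5. Z. Rotman and E. Eisenberg, Phys. Rev. E **80**, 031126 (2009); arXiv:0907.4037.
6. Y. Kasahara, Japan. J. Math. **1**, 67 (1975); Y. Kasahara and S. Watanabe, Kyoto J. Math. **50**, 623 (2010).
7. S. Kotani, *Krein's strings whose spectral functions are of polynomial growth*, arXiv:1304.6786.
8. B. Eichinger, M. Lukić and H. Woracek, *Necessary and sufficient conditions for universality limits*, arXiv:2409.18045.
9. O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972).
10. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987), Secs. 1.5–1.7 and 1.9.
11. G. N. Watson, *A Treatise on the Theory of Bessel Functions* (Cambridge University Press, 1944), Ch. 15.
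12. V. Marić, *Regular Variation and Differential Equations*, Lecture Notes in Mathematics 1726 (Springer, 2000).
13. D. Damanik, D. Hundertmark and B. Simon, J. Funct. Anal. **205**, 357 (2003).
14. R. J. Baxter, J. Phys. A **13**, L61 (1980); *Exactly Solved Models in Statistical Mechanics* (Academic Press, 1982), Ch. 14.
15. G. S. Joyce, Phil. Trans. R. Soc. Lond. A **325**, 643 (1988).
16. E. A. Rakhmanov, Math. USSR Sb. **46**, 105 (1983).
17. Z. W. Salsburg and W. W. Wood, J. Chem. Phys. **37**, 798 (1962).

**Table 1:** Hard-sphere matrix elements from Table 2 of [4], compared with the values obtained by substitution in the marginal form (24).

| n | $B_n$ from [4] | $B_n$ from (24) | $A_n$ from [4] | $A_n$ from (24) |
|---|---|---|---|---|
| 2 | 5.480413 | 5.480413 | 2.8206978(5) | 2.8206975 |
| 3 | 5.487889(7) | 5.487889 | 2.779759(7) | 2.779759 |
| 4 | 5.489650(25) | 5.489662 | 2.765162(20) | 2.765146 |
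| 5 | 5.49032(7) | 5.49031 | 2.75829(6) | 2.75825 |
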